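\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\calR{\mathcal R}
\def\op{\mathcal Op}
\def\dbar{\bar\partial}

\begin{document}

\title[A short proof of the local $h$--principle]{A short proof of the local $h$--principle for holomorphic partial differential relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giraldo and S\'anchez-Arellano proved that an open holomorphic partial differential relation over a Stein manifold of finite type satisfies the $h$--principle for germs over every adapted skeleton, provided that its realifications satisfy a relative $h$--principle. We give a short proof of this theorem, including its weakly relative, parametric, relative to parameter, full and $C^0$--dense forms. On each stratum, the solution of the realification is made holomorphic by a linear operator that fixes holomorphic sections, and the homotopy is then given by one formula. No Mergelyan theorem and no selection theorem are assumed. Apart from textbook facts, the only input is H\"ormander's $L^2$ estimate.
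\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since the work of Smale and Hirsch on immersions, many existence problems in geometry have been solved by first treating the derivatives of the unknown as independent variables, and then deforming such a formal solution into a true one. Gromov's $h$--principle \cite{Gro,EM} is the assertion that this deformation is always possible. Its classical proofs modify a section in small regions, which cannot be done to a holomorphic section. Along a totally real submanifold of maximal dimension, however, holomorphic jets are the same as smooth jets, and a Stein manifold retracts onto a union of totally real cells.

Forstneri\v c and Slapar \cite{FS} used these two facts to construct holomorphic maps of maximal rank (see also \cite[Chapter 8]{CE}), and Forstneri\v c \cite{For20} used them to construct complex contact structures. Giraldo and S\'anchez-Arellano \cite[Theorem 3.1]{GS} then found the general statement. If the restrictions of an open holomorphic relation to maximal totally real submanifolds satisfy a relative $h$--principle, then the relation satisfies the $h$--principle for germs over an adapted skeleton. The purpose of this article is to simplify the proof of their theorem.

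The proof in \cite{GS} starts from the Mergelyan theorem for functions \cite[Theorem 20]{FFW}. That theorem is extended to families by a partition of unity on the parameter space, to relative families by Michael's extension theorem, and to vector bundles by writing them as summands of trivial ones. It is then applied to a whole homotopy of formal solutions. The approximating homotopy has the wrong ends and need not be holonomic over the previous strata, so two more paths are attached to it and the result is interpolated with a fourth one.

We keep the induction over the strata, and the thickening of each stratum to a maximal totally real submanifold $W$, from \cite{GS}. The rest is replaced by two observations.
\begin{enumerate}
\item \emph{Only the final solution has to be approximated.} Let $\tau_t$ be the homotopy given by the smooth $h$--principle on $W$, and let $g$ be a holomorphic section whose jet is close to $\tau_1$. Then
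\[
\sigma_t=\tau_t+t\,(j^rg-\tau_1)
\]
has all the required properties.
\item \emph{The section $g$ can be obtained by operations that are linear and fix holomorphic sections}: a radial mollifier, an explicit differential operator, and an orthogonal projection in $L^2$. They act directly on sections of a vector bundle. Continuous families go to continuous families, and the members that were already holomorphic do not move, so the parametric and relative cases need no separate argument.
\end{enumerate}

The analytic ideas behind the second point are classical. Correcting an almost holomorphic extension by solving a $\dbar$--equation on shrinking pseudoconvex neighbourhoods is the method of H\"ormander and Wermer \cite{HW} and of Nirenberg and Wells \cite{NW}. It was adapted to maps and sections over handlebodies in \cite[Section 3]{For04} and \cite[Section 4]{FS}. Berndtsson \cite{Ber} used weighted Bergman projections for uniform approximation on totally real sets. Our contribution is to arrange these ideas so that one short argument gives every form of the theorem. We prove the approximation result in full.

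Section \ref{sec:relations} fixes the terminology and Section \ref{sec:statement} states the theorem. The approximation is carried out in Section \ref{sec:approximation}, and the homotopy is constructed in Section \ref{sec:proof}. Section \ref{sec:applications} records the consequence for ample relations.

\section{Holomorphic partial differential relations and their \texorpdfstring{$h$}{h}--principles}\label{sec:relations}

\subsection{Relations and realifications}\hfill

Throughout, $B$ is a Stein manifold of complex dimension $n$ and $X\to B$ is a holomorphic vector bundle. The $r$--jets of local holomorphic sections of $X$ form a vector bundle $X^{(r)}_\CC\to B$, and the jet map $j^r$ is linear. We fix Hermitian metrics on $B$, $X$ and $X^{(r)}_\CC$. Submanifolds are smooth and embedded, but need not be closed.

A \emph{holomorphic partial differential relation} is a subset $\calR\subset X^{(r)}_\CC$. A \emph{formal solution} is a continuous section $\sigma$ of $X^{(r)}_\CC$ with values in $\calR$. Its underlying section of $X$ is denoted by $\sigma^{(0)}$. We call $\sigma$ \emph{holonomic} on an open set if $\sigma^{(0)}$ is holomorphic and $\sigma=j^r\sigma^{(0)}$ there.

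Let $W\subset B$ be a totally real submanifold of the maximal dimension $n$. A homogeneous holomorphic polynomial on $T_xB$ that vanishes on $T_xW$ is zero. Hence restriction of jets,
\[
(X^{(r)}_\CC)_{|W}\longrightarrow (X_{|W})^{(r)},
\]
is injective, and it is an isomorphism because the ranks agree. We always identify these two bundles. Under this identification, $\calR_{|W}$ becomes a relation for sections of $X_{|W}$, called the \emph{realification} $\calR_\RR(W)$.

\subsection{Types of \texorpdfstring{$h$}{h}--principles}\hfill

Let $P$ be a compact Hausdorff space and $Q\subset P$ a closed subset. A \emph{family} $u=(u_p)_{p\in P}$ of sections is always defined on a common domain. It is \emph{of class $C^\ell$} if its derivatives of order at most $\ell$ in the space variable $x$ are jointly continuous in $(p,x)$, and \emph{smooth} if this holds for all $\ell$. All families and homotopies are at least continuous. The symbol $\op(A)$ stands for an unspecified open neighbourhood of $A$, independent of $p$ and of the time $t\in[0,1]$.

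The next two definitions collect the notions of \cite[Section 2.3]{GS} and \cite[Section 6.2]{EM} that occur in the theorem.

\begin{definition}\label{def:real}
The realification $\calR_\RR(W)$ satisfies the \emph{relative to domain $h$--principle for $(P,Q)$} if the following holds. Let $A\subset W$ be closed, and let $s$ be a family of formal solutions on $W$ that is holonomic on $P\times\op(A)\cup Q\times W$. Then there is a homotopy $s_t$ of families of formal solutions, fixed on $P\times A\cup Q\times W$, from $s_0=s$ to $s_1=j^rw$, where $w$ is a $C^r$ family of sections of $X_{|W}$.

This $h$--principle is \emph{$C^0$--dense} if, for each $\varepsilon>0$, one can also arrange that $|s_t^{(0)}-s^{(0)}|<\varepsilon$.
\end{definition}

\begin{definition}\label{def:germs}
Let $K\subset S\subset B$ be compact. The relation $\calR$ satisfies the \emph{$h$--principle for germs over $S$, weakly relative to $K$, for $(P,Q)$} if the following holds. Let $\varepsilon>0$, and let $\sigma$ be a family of formal solutions on $\op(S)$ that is holonomic on $P\times\op(K)\cup Q\times\op(S)$. Then there is a homotopy $\sigma_t$ of families of formal solutions on $\op(S)$ such that
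\begin{enumerate}
\item[(a)] $\sigma_0=\sigma$, and $\sigma_1$ is holonomic on $P\times\op(S)$;
\item[(b)] $\sigma_t=\sigma$ on $Q\times\op(S)$;
\item[(c)] $\sigma_t$ is holonomic on $P\times\op(K)$, and $|\sigma_t-\sigma|<\varepsilon$ on $P\times K$.
\end{enumerate}
This $h$--principle is \emph{$C^0$--dense} if one can also arrange that
\begin{enumerate}
\item[(d)] $|\sigma_t^{(0)}-\sigma^{(0)}|<\varepsilon$ on $P\times S$.
\end{enumerate}
\end{definition}

In both definitions, the ordinary $h$--principle is the case where $P$ is a point and $Q=\emptyset$. The \emph{parametric} one allows any compact CW complex $P$, and it is \emph{relative to parameter} if $Q$ may be any subcomplex. It is \emph{full} if it holds for all the pairs $(\DD^j,\partial\DD^j)$, $j\ge0$. These pairs express that the inclusion of holonomic solutions into formal ones is a weak homotopy equivalence.

One may instead require formal solutions to be smooth in both definitions. The proof below covers that convention as well, since our formulas for the homotopies preserve smoothness.

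\section{Statement of the Theorem}\label{sec:statement}

A compact subset of $B$ is \emph{Stein compact} if it has a basis of Stein neighbourhoods. When $B$ has finite type, an \emph{adapted skeleton} \cite[Definition 4.8]{GS} is a finite disjoint union $M=M_1\cup\dots\cup M_k$ such that
\begin{itemize}
\item each $M_i$ is a totally real submanifold diffeomorphic to an open ball;
\item each $M_{\le i}=M_1\cup\dots\cup M_i$ is Stein compact.
\end{itemize}
The definition has further conditions that relate $M$ to a plurisubharmonic Morse function; we shall not use them. A Stein compact set $K$ is \emph{properly attached} to $M$ if every $K\cup M_{\le i}$ is Stein compact \cite[Definition 4.4]{GS}. In particular, $K=\emptyset$ is allowed.

\begin{theorem}[Giraldo and S\'anchez-Arellano]\label{thm:main}
Let $X\to B$ be a holomorphic vector bundle over a Stein manifold of finite type, and let $\calR\subset X^{(r)}_\CC$ be open. Suppose that all the realifications of $\calR$ satisfy the relative to domain $h$--principle for $(P,Q)$. Let $M$ be an adapted skeleton and $K$ a Stein compact set properly attached to it. Then $\calR$ satisfies the $h$--principle for germs over $K\cup M$, weakly relative to $K$, for $(P,Q)$. If the $h$--principles of the realifications are $C^0$--dense, then this one is $C^0$--dense too.
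\end{theorem}

The pair $(P,Q)$ is arbitrary, and it is the same in the hypothesis and in the conclusion. So the ordinary, parametric, relative to parameter and full $h$--principles each pass from the realifications to the germs, with or without $C^0$--density. This is the whole of \cite[Theorem 3.1]{GS}.

\section{Holomorphic approximation}\label{sec:approximation}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate and smoothing}\hfill

We use H\"ormander's estimate \cite{Hor} in the following standard form.

\begin{theorem}\label{thm:hormander}
For each open set $\Omega\Subset B$ there is a constant $C$ with the following property. If $D\subset\Omega$ is a Stein open set and $\gamma$ is a $\dbar$--closed, square integrable $(0,1)$--form on $D$ with values in $X$, then $\gamma=\dbar v$ for a section $v$ with $\|v\|_{L^2(D)}\le C\|\gamma\|_{L^2(D)}$.
\end{theorem}

For vector bundles the estimate is usually stated for $(n,1)$--forms on a Stein manifold with any K\"ahler form $\omega$, with values in a bundle $Y$ whose curvature is at least $\omega\otimes\operatorname{Id}_Y$ in the sense of Nakano. It then holds with $C=1$; see \cite{Dem82} or \cite[Chapter VIII, Theorem 6.1]{Dem}. To obtain the form above, take $\phi$ strongly plurisubharmonic on $B$, $\omega=i\partial\dbar\phi$ and $Y=X\otimes\Lambda^nTB$, and multiply the metric of $Y$ by $e^{-b\phi}$. For large $b$ the curvature condition holds on $\overline\Omega$, and on this compact set all choices of metrics are equivalent.

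\begin{lemma}\label{lem:smoothing}
Let $K\subset S\subset B$ be compact and $\ell\ge0$. Let $u$ be a $C^\ell$ family of sections of $X$ on $\op(S)$ that is holomorphic on $P\times\op(K)\cup Q\times\op(S)$. Then there are open neighbourhoods $U\subset V$ of $K$ and $S$, and smooth families $u^\nu$ on $V$ that equal $u$ on $P\times U\cup Q\times V$ and converge to $u$ in $C^\ell$, uniformly in $p$.
\end{lemma}

\begin{proof}
Take $U\subset V$ relatively compact in the neighbourhoods of $K$ and $S$ given by the hypothesis. Choose finitely many smooth functions $\chi_j$ with sum $1$ on $V$, each compactly supported in a holomorphic chart over which $X$ is holomorphically trivial. Let $\theta_\nu$ be a radial mollifier on $\CC^n$ supported in the ball of radius $1/\nu$. For large $\nu$ put $u^\nu=\sum_j\chi_j\cdot(u*\theta_\nu)$, where the $j$-th convolution is computed in the $j$-th chart and trivialization. These families are smooth and converge as stated. By the mean value property, they equal $u$ on $P\times U\cup Q\times V$.
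\end{proof}

\subsection{Approximation of jets by orthogonal projection}\hfill

Let $N\subset B$ be open and let $y=(y_1,\dots,y_n):N\to\RR^n$ be a smooth map such that
\begin{equation}\label{eq:y}
\dbar y_1\wedge\dots\wedge\dbar y_n\ne0\quad\text{at every point of }N.
\end{equation}
A complex line in $\ker dy$ would be annihilated by every $\dbar y_j$. So $\ker dy$ is totally real, $y$ is a submersion, and $W=\{y=0\}$ is a totally real submanifold of dimension $n$.

\begin{theorem}\label{thm:approximation}
Let $W=\{y=0\}$ be as above. Let $K\subset S\subset B$ be compact sets such that $S$ is Stein compact and $S\setminus K\subset W$. Let $u$ be a $C^r$ family of sections of $X$ on $\op(S)$ that is holomorphic on $P\times\op(K)\cup Q\times\op(S)$. Then for each $\delta>0$ there is a family $g$ of holomorphic sections on $\op(S)$ such that $g=u$ on $Q\times\op(S)$ and
\begin{align*}
|j^rg-j^ru|&<\delta\quad\text{on }P\times K,\\
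|j^rg-j^r(u_{|W})|&<\delta\quad\text{on }P\times(S\setminus K).
\end{align*}
\end{theorem}

Note that the estimate concerns the entire holomorphic jet of $g$, even when $S\setminus K$ has dimension less than $n$.

\begin{proof}
Take $U\subset V$ from Lemma \ref{lem:smoothing}. The smoothing leaves $u$ unchanged on $U$, and $S\setminus U$ is a compact subset of $W$, so it changes the jets to be approximated arbitrarily little. We may therefore assume that $u$ is smooth on $V$ and holomorphic on $P\times U\cup Q\times V$. Replace $N$ by $N\cap V$ and put $m=n+r+1$. The constants $C$ below do not depend on $p$, on the point, or on the small parameter $\lambda>0$.

\smallskip
\emph{Step 1: an almost holomorphic section.}
Let $L_1,\dots,L_n$ be the $(0,1)$ vector fields on $N$ dual to $\dbar y_1,\dots,\dbar y_n$. They commute, because their brackets are of type $(0,1)$ and annihilate every $y_j$. They act on sections of $X$ through $\dbar$. Define
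\[
F=\sum_{|\alpha|\le 2m}\frac{(-y)^\alpha}{\alpha!}\,L^\alpha u\qquad\text{on }N.
\]
This is a closed form of the classical almost holomorphic extension; compare \cite[Lemma 4.3]{HW}. We have $F=u$ on $W$, and also on every open set where $u$ is holomorphic. So $F$ extends to a smooth family on $U\cup N$ by setting $F=u$ on $U$. When $L_j$ is applied to $F$ the sum telescopes, and we get
\begin{equation}\label{eq:flat}
\dbar F=0\ \text{ on }U,\qquad
L_jF=\sum_{|\alpha|=2m}\frac{(-y)^\alpha}{\alpha!}\,L_jL^\alpha u\ \text{ on }N.
\end{equation}

\smallskip
\emph{Step 2: thin Stein neighbourhoods.}
Choose a smooth function $\eta\ge0$ with compact support in $U$ and equal to $1$ on an open set $U_0\supset K$. At the points of $W$ we have
\[
i\partial\dbar|y|^2=2i\sum_j\partial y_j\wedge\dbar y_j>0.
\]
Hence, for a small $c>0$, the function $|y|^2-c\eta$ is strongly plurisubharmonic on an open neighbourhood $N_0\subset N$ of the compact set $S\setminus U_0\subset W$. Shrink $N_0$ so that $|y|^2<c$ on it. Then $|y|^2-c\eta<0$ on $U_0\cap N_0$, so
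\[
\rho=0\ \text{ on }U_0,\qquad \rho=\max\{|y|^2-c\eta,\,0\}\ \text{ on }N_0
\]
defines a locally Lipschitz plurisubharmonic function on $U_0\cup N_0$. It vanishes on $S$, and it equals $|y|^2$ outside $U$.

Fix a Stein open set $\Omega$ with $S\subset\Omega\Subset U_0\cup N_0$, and put
\[
\Omega_\lambda=\{x\in\Omega:\rho(x)<\lambda\}.
\]
This neighbourhood of $S$ is Stein, being a sublevel set of a continuous plurisubharmonic function on a Stein manifold. We have $|y|^2<\lambda$ on $\Omega_\lambda\setminus U$, which lies in the fixed compact subset $\overline\Omega\setminus U$ of $N$. Therefore \eqref{eq:flat} gives $|\dbar F|\le C\lambda^m$ on $\Omega_\lambda$.

\smallskip
\emph{Step 3: projection.}
Let $g_p$ be the orthogonal projection of $F_p$ onto the closed subspace of holomorphic sections in $L^2(\Omega_\lambda,X)$. It depends continuously on $p$ in $L^2$, hence locally uniformly with all derivatives. For $q\in Q$ the section $F_q=u_q$ is holomorphic, so $g_q=u_q$.

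Theorem \ref{thm:hormander} provides $v$ such that $F_p-v$ is holomorphic on $\Omega_\lambda$ and $\|v\|_{L^2(\Omega_\lambda)}\le C\lambda^m$. Since $g_p$ is the holomorphic section nearest to $F_p$,
\begin{equation}\label{eq:L2}
\|g_p-F_p\|_{L^2(\Omega_\lambda)}\le C\lambda^m.
\end{equation}

\smallskip
\emph{Step 4: from $L^2$ to jets.}
Cover $S$ by finitely many compact sets, each inside a holomorphic chart that trivializes $X$, and work near $x\in S$ in one of these charts. Since $\rho$ is locally Lipschitz and vanishes on $S$, there is $a>0$, independent of $x$, such that the ball $\Delta$ of centre $x$ and radius $a\lambda$ lies in $\Omega_\lambda$ for all small $\lambda$.

Let $H$ be the Taylor polynomial of degree $r$ of $F_p$ at $x$. It is holomorphic, because $\dbar F_p$ vanishes to order $2m\ge r$ at $x$ by \eqref{eq:flat}. As $F=u$ on $U\cup W$, the jet $j^rH(x)$ equals $j^ru_p(x)$ if $x\in K$, and $j^r(u_{p|W})(x)$ if $x\in S\setminus K$. Taylor's theorem gives $|F_p-H|\le C\lambda^{r+1}$ on $\Delta$, so $\|F_p-H\|_{L^2(\Delta)}\le C\lambda^m$. By \eqref{eq:L2} and the Cauchy estimates for the holomorphic section $g_p-H$,
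\[
|j^rg_p(x)-j^rH(x)|\le C\lambda^{-n-r}\|g_p-H\|_{L^2(\Delta)}\le C\lambda^{m-n-r}=C\lambda .
\]
It suffices to take $\lambda$ small.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

In this section $\calR$ and $(P,Q)$ satisfy the hypothesis of Theorem \ref{thm:main}. By \emph{the dense case} we mean that the $h$--principles of the realifications are $C^0$--dense.

\subsection{Extending holonomy over one stratum}\hfill

\begin{lemma}\label{lem:stratum}
Let $K\subset S\subset B$ be compact sets. Suppose that $S$ is Stein compact and that $S\setminus K$ lies in a totally real submanifold $\Sigma$ diffeomorphic to an open ball. Then $\calR$ satisfies the $h$--principle for germs over $S$, weakly relative to $K$, for $(P,Q)$. In the dense case this $h$--principle is $C^0$--dense.
\end{lemma}

\begin{proof}
We first thicken $\Sigma$. Since it is contractible and totally real, $T\Sigma$ has a frame that can be completed to a complex frame $e_1,\dots,e_n$ of $TB_{|\Sigma}$. The map $\sum z_je_j\mapsto(\operatorname{Im}z_1,\dots,\operatorname{Im}z_n)$ vanishes on $T\Sigma$. It thus defines a map on the normal bundle of $\Sigma$, and so a map $y:N\to\RR^n$ on a tubular neighbourhood. Along $\Sigma$, the form $\dbar y_j$ is the antilinear functional $\frac i2\bar z_j$. Hence \eqref{eq:y} holds after shrinking $N$, and $W=\{y=0\}$ contains $S\setminus K$.

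Let $\sigma$ and $\varepsilon$ be as in Definition \ref{def:germs}. Lemma \ref{lem:smoothing}, applied to $\sigma^{(0)}$, gives open neighbourhoods $U\Subset V$ of $K$ and $S$ and a smooth family $f$ on $V$ such that
\[
f\text{ is holomorphic and }\sigma=j^rf\quad\text{on }P\times\op(\overline U)\cup Q\times V.
\]
Replace $W$ by $W\cap V$, and $N$ by a tubular neighbourhood of this submanifold inside $N\cap V$, with projection $\pi:N\to W$. Apply Definition \ref{def:real} to $\sigma_{|W}$ with $A=W\cap\overline U$. We get a homotopy of formal solutions $s_t$ from $\sigma_{|W}$ to $j^rw$ that is fixed on $P\times A\cup Q\times W$.

Next we extend $s_t$ and $w$ to a neighbourhood of $S$. Let $\chi$ be a smooth function equal to $0$ on an open set $U'$ with $K\subset U'\subset U$, and to $1$ outside $U$. For $Y=X$ and for $Y=X^{(r)}_\CC$, fix a smooth isomorphism $Y_{|N}\cong\pi^*(Y_{|W})$ that is the identity over $W$. A section $\xi$ of $Y_{|W}$ that vanishes on $W\cap U$ then has an extension $E\xi$ to $U'\cup N\supset S$, equal to $0$ on $U'$ and to $\chi\,\pi^*\xi$ on $N$. Put
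\[
\tau_t=\sigma+E(s_t-\sigma_{|W}),\qquad u=f+E(w-f_{|W}).
\]
Then $\tau_0=\sigma$, the family $u$ is of class $C^r$, and
\begin{align}
\tau_t&=s_t,& u&=w&&\text{on }P\times W,\label{eq:onW}\\
\tau_t&=\sigma=j^rf,& u&=f&&\text{on }P\times U'\cup Q\times(U'\cup N).\label{eq:onK}
\end{align}

By \eqref{eq:onW}, \eqref{eq:onK} and Theorem \ref{thm:approximation}, for each $\delta>0$ there is a family $g$ of holomorphic sections on $\op(S)$ with $|j^rg-\tau_1|<\delta$ on $P\times S$ and $g=f$ on $Q\times\op(S)$. Define
\[
\sigma_t=\tau_t+t\,(j^rg-\tau_1).
\]
Again by \eqref{eq:onW} and \eqref{eq:onK}, $\tau$ maps $[0,1]\times P\times S$ onto a compact subset of the open set $\calR$. So for small $\delta$ every $\sigma_t$ takes values in $\calR$ over $S$, and by compactness over a neighbourhood of $S$ independent of $(t,p)$.

Since $\sigma_0=\sigma$ and $\sigma_1=j^rg$, condition (a) holds. On $P\times\op(K)\cup Q\times\op(S)$, equation \eqref{eq:onK} gives
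\[
\sigma_t=j^r\bigl(f+t(g-f)\bigr),
\]
which proves (b), and proves (c) if $\delta<\varepsilon$. In the dense case we choose $s_t$ with $|s_t^{(0)}-\sigma^{(0)}|<\varepsilon/2$ on $P\times W$, and then (d) holds for small $\delta$.
\end{proof}

\subsection{Extending holonomy over the skeleton}\hfill

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Put $S_0=K$ and $S_i=K\cup M_{\le i}$ for $1\le i\le k$. Each $S_i$ is Stein compact and $S_i\setminus S_{i-1}\subset M_i$, so Lemma \ref{lem:stratum} applies to each pair $S_{i-1}\subset S_i$.

Let $\varepsilon>0$, and let $\sigma^0=\sigma$ be a family of formal solutions on an open set $V\supset S_k$ that is holonomic on $P\times\op(K)\cup Q\times V$. Suppose that we have a family $\sigma^{i-1}$ of formal solutions on $V$ that is holonomic on $P\times\op(S_{i-1})\cup Q\times V$. The lemma gives a homotopy $h_t$ starting at $\sigma^{i-1}$, defined on an open neighbourhood $V_i\subset V$ of $S_i$, that satisfies (a)--(c) for the pair $S_{i-1}\subset S_i$ with $\varepsilon/k$ in place of $\varepsilon$. Shrink $V_i$ so that (b), and in the dense case also the inequality (d), hold over all of $V_i$.

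Choose a smooth function $\beta:B\to[0,1]$ with compact support in $V_i$ and equal to $1$ near $S_i$. The homotopy
\[
(t,p,x)\longmapsto h_{t\beta(x)}(p,x),
\]
extended by $\sigma^{i-1}$ outside $V_i$, consists of formal solutions on $V$. It is fixed on $Q\times V$ and agrees with $h_t$ near $S_i$. Its final value $\sigma^i$ is therefore holonomic on $P\times\op(S_i)\cup Q\times V$, and the induction continues.

Concatenate these $k$ homotopies. The result satisfies (a) and (b) for $S=S_k$. Since $K\subset S_{i-1}$, each of the $k$ pieces is holonomic near $K$ and moves the jets over $K$ by less than $\varepsilon/k$, which gives (c). In the dense case each piece moves the underlying section by less than $\varepsilon/k$ on all of $V$, which gives (d).
\end{proof}

\section{Applications}\label{sec:applications}

The geometric examples of \cite[Section 6]{GS} use Theorem \ref{thm:main} through the following consequence, which is \cite[Theorem 3.4]{GS}. Recall that a \emph{principal subspace} consists of the $1$--jets at a point with a prescribed value and a prescribed derivative along a tangent hyperplane. A first order relation is \emph{ample} if, for every principal subspace, each path component of its intersection with the relation has the whole subspace as its convex hull.

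\begin{corollary}
Let $X\to B$, $M$ and $K$ be as in Theorem \ref{thm:main}, and let $\calR\subset X^{(1)}_\CC$ be an open relation whose realifications are ample. Then $\calR$ satisfies the $C^0$--dense $h$--principle for germs over $K\cup M$, weakly relative to $K$, for every compact CW pair $(P,Q)$.
\end{corollary}

\begin{proof}
By Gromov's convex integration theorem \cite{Gro}, \cite[Chapter 18]{EM}, an open ample relation satisfies the $C^0$--dense $h$--principle of Definition \ref{def:real} for all such pairs. Hence Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
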